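\documentclass[reqno]{amsart}
\usepackage[UKenglish]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmx}{Main Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Lr}{\mathcal{L}_{\mathrm{r}}}
\newcommand{\Lor}{\mathcal{L}_{\mathrm{or}}}
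\newcommand{\Log}{\mathcal{L}_{\mathrm{og}}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bG}{\mathbf{\Gamma}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\sm}{\mathrm{sm}}
\DeclareMathOperator{\ac}{ac}

\title[Henselian valuations on fields with several orderings]{Definable henselian valuations on fields with several orderings and valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which henselian valuations become definable when a field is expanded by $n\geq 1$ orderings and $m$ arbitrary valuations. Apart from those definable in the language of rings, there are at most $n-1+m$. We describe them explicitly and show that the bound is attained. The result keeps track of parameters and extends to multiplicative subgroups of finite index. Already for $n=1$ and $m=0$ it strengthens a theorem of Dittmann, Jahnke, Krapp and Kuhlmann: a henselian valuation definable in the language of ordered rings is definable in the language of rings \emph{over the same parameters}. We also show that henselianity cannot be weakened to Hensel's Lemma in any bounded degree.
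\end{abstract}

\maketitle

\section{Introduction}

A henselian valuation is often tied so closely to the arithmetic of its field that its valuation ring is definable\footnote{Parameters are allowed unless a parameter set is specified.} in the language of rings $\Lr$. Such definitions are used in decision problems and in the model-theoretic classification of fields; see \cite{fj} for a survey. There has been much recent progress on when they exist. Ketelsen, Ramello and Szewczyk \cite{krs} study which fields admit a non-trivial $\Lr$-definable henselian valuation. Boissonneau, De Mase, Jahnke and Touchard \cite{bdjt} give criteria for a given henselian valuation of residue characteristic $0$ to be $\Lr$-definable, with or without parameters. The perfectoid case is settled in \cite{ahjkn}.

This paper concerns the complementary question of what is gained by enlarging the language. The closest earlier result is due to Dittmann, Jahnke, Krapp and Kuhlmann \cite[Theorem~6.4]{djkk}: if a henselian valuation on an ordered field is definable in the language of ordered rings $\Lor$, then it is $\Lr$-definable. That theorem treats a single ordering, and its proof introduces new parameters.

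We remove both restrictions. We allow any finite number of orderings, of multiplicative subgroups of finite index and of further valuations, which need not be henselian, convex or comparable. New henselian valuations can then become definable, and this happens already for two orderings. However, all of them belong to an explicit finite list, whose members we call \emph{critical}. For one ordering the list is empty, and we obtain that no new parameters are needed. In particular, $\emptyset$-$\Lor$-definable henselian valuations are $\emptyset$-$\Lr$-definable. The proof does not use \cite[Theorem~6.4]{djkk}. Like arguments in \cite{krs,bdjt}, it rests on implicit definability, here in the form of Svenonius' Theorem.

The paper is organised as follows. Section~\ref{sec:prelims} fixes notation and states the results we quote. In Section~\ref{sec:critical} we introduce critical valuations and bound their number (Proposition~\ref{prop:critical}). We then show that the bound is sharp (Example~\ref{ex:sharp}) and that no bounded fragment of Hensel's Lemma suffices for our results (Example~\ref{ex:fragment}). In Section~\ref{sec:se} we prove that the residue field and the value group of a henselian field remain stably embedded, with control of parameters, when independent valuations are added (Theorem~\ref{thm:se}). In Section~\ref{sec:aut} we deduce a criterion for a field automorphism to fix a definable henselian valuation, even though it need not respect the structure used in the definition (Proposition~\ref{prop:rigid}). Section~\ref{sec:henselian} contains the proof of the following theorem.\footnote{It is a special case of Theorem~\ref{thm:main}.}

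\begin{thmx}
Let $\KK=(K,<_1,\ldots,<_n,w_1,\ldots,w_m)$ be a field with $n\geq 1$ orderings and $m\geq 0$ valuations. There are henselian valuations $c_1,\ldots,c_e$ on $K$, with $e\leq n-1+m$, that are $\emptyset$-definable in $\KK$ and have the following property. If $A\subseteq K$ and $v$ is a henselian valuation that is $A$-definable in $\KK$, then:
\begin{enumerate}[(i)]
\item $v$ is $A$-definable in $(K,c_1,\ldots,c_e)$;
\item $v$ is one of the $c_i$, or $v$ is $\Lr$-definable over $A$ and two further parameters.
\end{enumerate}
In particular, every $A$-$\Lor$-definable henselian valuation on an ordered field is $A$-$\Lr$-definable.
\end{thmx}

\section{Preliminaries}\label{sec:prelims}

Our reference for valuation theory is \cite{ep}. The ring, maximal ideal, residue field and value group of a valuation $v$ on $K$ are denoted by $\OO_v$, $\MM_v$, $Kv$ and $vK$. We identify valuations having the same ring, and in one-sorted structures a valuation is given by a predicate for its ring. The language of ordered groups is $\Log$.

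We write $u\sqsubseteq v$ if $\OO_u\subseteq\OO_v$, i.e., if $v$ is a coarsening of $u$, and $u\sqsubset v$ if the inclusion is strict. In this case $\ol u$ denotes the valuation induced by $u$ on $Kv$. The coarsenings $v$ of $u$ form a chain and correspond to the convex subgroups $u(\OO_v^\times)$ of $uK$. If $u$ is henselian, then so are $v$ and $\ol u$ \cite[Corollary~4.1.4]{ep}. For an automorphism $\sigma$ of $K$, the valuation with ring $\sigma(\OO_v)$ is denoted by $\sigma v$.

The finest common coarsening of $u$ and $w$ is $u\vee w$. Its ring is $\{xy\mid x\in\OO_u,\ y\in\OO_w\}$. Two non-trivial valuations are \emph{independent} if this coarsening is trivial. Dependence is an equivalence relation, and finitely many dependent valuations have a non-trivial common coarsening. Weak Approximation \cite[Theorem~2.4.1]{ep} says that $K$ is dense in $\prod_j(K,w_j)$ for finitely many pairwise independent valuations $w_j$.

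On an ordered field, henselian valuations are convex \cite[Lemma~4.3.6]{ep}. Hence they form a chain and have residue characteristic $0$. For an arbitrary valuation $w$, the convex hull of $\OO_w$ is the ring of a valuation $\widehat w$, the finest convex coarsening of $w$.

An \emph{angular component map} for $(K,u)$ is a homomorphism $\ac\colon K^\times\to(Ku)^\times$ that agrees with the residue map on $\OO_u^\times$, extended by $\ac(0)=0$. Every homomorphic section $s\colon uK\to K^\times$ of $u$ yields one, namely $\ac(x)=\ol{x/s(u(x))}$. Sections will come from the following fact (see \cite[Corollary~3.3.38]{adh} for the saturated case).

\begin{fact}\label{fact:split}
A surjective homomorphism from an abelian group onto a torsion-free group has a homomorphic section if its kernel is divisible or $\aleph_1$-saturated.
\end{fact}

We use Pas' Theorem \cite{pas} in the form given in \cite[Theorem~2.1.1]{cl}. In the three-sorted structure below, the symbol for $u$ is made total by sending $0$ to $0$.

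\begin{fact}\label{fact:pas}
Let $(K,u)$ be henselian of residue characteristic $0$ with an angular component map $\ac$. Let $\bk$ be any expansion of the field $Ku$ and $\bG$ any expansion of the ordered group $uK$. In $(K,\bk,\bG;\ac,u)$, every formula with variables $\ul x,\ul y,\ul z$ from the three respective sorts is equivalent to a finite disjunction of formulas
\[
\psi\big(\ac(f_1(\ul x)),\ldots,\ac(f_l(\ul x)),\ul y\big)\wedge\theta\big(u(f_1(\ul x)),\ldots,u(f_l(\ul x)),\ul z\big),
\]
where $f_i\in\Z[\ul X]$, and $\psi$ and $\theta$ are formulas in the languages of $\bk$ and $\bG$.
\end{fact}

Finally, we need Svenonius' Theorem (cf.\ \cite[Section~10.5]{hodges}).

\begin{fact}\label{fact:sven}
Let $\LL\subseteq\LL'$ be languages, $\NN$ an $\LL'$-structure and $\varphi(x)$ an $\LL'$-formula. Suppose that for every $\NN^*\succeq\NN$, every automorphism of the $\LL$-reduct of $\NN^*$ preserves $\varphi(\NN^*)$. Then $\varphi(\NN)$ is $\emptyset$-$\LL$-definable.
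\end{fact}

\section{Critical Valuations}\label{sec:critical}

An \emph{enrichment} of a field $K$ is a structure $\KK=(K,T,\WW)$, where $T\leq K^\times$ has finite index and $\WW$ is a finite set of valuations on $K$. Its language consists of $\Lr$, a predicate for each coset of $T$ in $K^\times$ and a predicate for each $w\in\WW$. An enrichment of an \emph{ordered} field $(K,<)$ is one with $T\subseteq K^{>0}$, so that $<$ is $\emptyset$-definable in it. For instance, $(K,<_1,\ldots,<_n,w_1,\ldots,w_m)$ has the same $\emptyset$-definable sets as the enrichment of $(K,<_1)$ with
\begin{equation}\label{eq:orderings}
T=\{x\in K\mid x>_i0\text{ for all }i\}\quad\text{and}\quad\WW=\{w_1,\ldots,w_m\}.
\end{equation}

Let $\KK$ be an enrichment of $(K,<)$. A non-trivial henselian valuation $c$ on $K$ is \emph{critical} for $\KK$ if at least one of the following holds:
\begin{itemize}
\item[(C1)] $\OO_c^\times T\neq\OO_u^\times T$ for every $u\sqsupset c$.
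\item[(C2)] $c=\widehat w$ for some $w\in\WW$.
\end{itemize}
To define valuations of the first kind, we use a simple case of the construction of valuations from rigid elements (cf.\ \cite{aej}).

\begin{lemma}\label{lem:subgroup}
Let $(K,u)$ be a valued field and let $S$ be a proper subgroup of $K^\times$ containing $\OO_u^\times$. Then $u$ has a coarsest coarsening $c$ with $\OO_c^\times\subseteq S$, and
\begin{equation}\label{eq:ideal}
\MM_c=\{0\}\cup I\cup\{xy\mid x,y\in I\},\quad\text{where }I=\{x\in K^\times\setminus S\mid 1+x\in S\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $c$ correspond to the largest convex subgroup of $uK$ contained in $u(S)$. Then $S=c^{-1}(c(S))$, and $c(S)$ contains no non-trivial convex subgroup of $cK$. Let $x\in K^\times\setminus S$, so $c(x)\neq0$. If $c(x)>0$, then $1+x\in S$. If $c(x)<0$, then $1+x\in xS$, so $1+x\notin S$. Hence $I$ consists of the non-zero elements of $\MM_c\setminus S$.

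It remains to write any $y\in\MM_c\cap S$ as a product of two elements of $I$. The interval $(0,c(y)]$ generates a non-trivial convex subgroup, so it is not contained in $c(S)$. Thus there is $x\in I$ with $c(x)\leq c(y)$. Then $y/x\in\OO_c\setminus S$, whence $y/x\in I$.
\end{proof}

\begin{proposition}\label{prop:critical}
Let $\KK=(K,T,\WW)$ be an enrichment of $(K,<)$, and let $\ell$ be the number of prime factors of $[K^{>0}:T]$, counted with multiplicity.
\begin{enumerate}[(i)]
\item There are at most $\ell+|\WW|$ critical valuations.
\item They are $\emptyset$-definable in $\KK$, and the same formulas define exactly the critical valuations of any elementary extension of $\KK$.
\item If $u\sqsubseteq u'$ are henselian and $\OO_u^\times T\neq\OO_{u'}^\times T$, then $u\sqsubseteq c\sqsubset u'$ for some critical $c$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) As $c$ ranges over the critical valuations satisfying (C1), the groups $\OO_c^\times T$ form a chain of distinct proper subgroups of $K^\times$ containing $\pm T$. Since $[K^\times:\pm T]=[K^{>0}:T]$, there are at most $\ell$ of them. At most $|\WW|$ valuations satisfy (C2).

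(ii) By Lemma~\ref{lem:subgroup}, a non-trivial valuation $c$ satisfies (C1) if and only if $S=\OO_c^\times T$ is a proper subgroup and \eqref{eq:ideal} holds. There are only finitely many groups between $T$ and $K^\times$, and each is a union of named cosets. Together with the definitions of the $\widehat w$, this gives a finite list of parameter-free formulas such that every critical valuation of every $\KK^*\succeq\KK$ is defined by one of them. Whether a given formula defines a critical valuation depends only on the theory of $\KK$: we have just expressed (C1) by a sentence, (C2) is expressed by a sentence, and henselianity is an axiom scheme.

(iii) Apply Lemma~\ref{lem:subgroup} to $u$ and $S=\OO_u^\times T$. The resulting valuation $c$ is non-trivial and henselian, and it satisfies (C1). As $\OO_{u'}^\times\not\subseteq S$, we have $c\sqsubset u'$.
\end{proof}

The next two examples share the following notation. Let $G=\bigoplus_{q\in\Q}\Z e_q$, where an element is positive if its non-zero coefficient of largest index is positive. Let $u$ be the usual valuation on the Hahn field $\R((G))$, put $t_q=t^{e_q}$, and let $K_0=\Q(t_q\mid q\in\Q)$. For $r\in\R$, let $v_r$ be the coarsening of $u$ corresponding to the convex subgroup $G_r=\bigoplus_{q<r}\Z e_q$. Let $\varepsilon_r\colon G\to\{\pm1\}$ be the homomorphism with $\varepsilon_r(e_q)=1$ if and only if $q<r$. Besides its usual ordering $<$, the field $\R((G))$ carries the ordering $<_r$ in which a series with leading term $\lambda t^g$ is positive if $\varepsilon_r(g)\lambda>0$.

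On a countable field $K$ with $K_0\subseteq K\subseteq\R((G))$, the restrictions of the $v_r$ are pairwise distinct. Hence only countably many of them are $\Lr$-definable.

\begin{example}\label{ex:sharp}
For $n\geq1$ and $m\geq0$, we construct a field with $n$ orderings and $m$ non-convex valuations in which $n-1+m$ henselian valuations are $\emptyset$-definable but not $\Lr$-definable.

Let $K$ be the relative algebraic closure of $K_0$ in $\R((G))$. It is countable, and all $v_r$ are henselian on $K$. Choose distinct reals $r_1,\ldots,r_{n-1},r'_1,\ldots,r'_m$ for which the corresponding valuations are not $\Lr$-definable. We take the orderings $<,<_{r_1},\ldots,<_{r_{n-1}}$. The non-zero elements having the same sign under $<$ and $<_{r_i}$ form the group $u^{-1}(\ker\varepsilon_{r_i})$. The largest convex subgroup contained in $\ker\varepsilon_{r_i}$ is $G_{r_i}$, so $v_{r_i}$ is $\emptyset$-definable by Lemma~\ref{lem:subgroup}.

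The countable field $Kv_{r'_j}$ embeds into the algebraic closure of $\Q_2$, and thus carries a valuation of rank $1$ and residue characteristic $2$. Let $w_j$ be its composition with $v_{r'_j}$. Then $w_j$ is not convex, and no valuation lies strictly between $w_j$ and $v_{r'_j}$. Hence $v_{r'_j}=\widehat{w_j}$ is $\emptyset$-definable as well.\qed
\end{example}

As in \cite{djkk}, a valuation is \emph{$N_\leq$-henselian} if it satisfies Hensel's Lemma for polynomials of degree at most $N$. By \cite[Examples~3.5 and~3.6]{djkk}, convex $\Lor$-definable valuations need not be $\Lr$-definable. This persists under any bounded amount of henselianity.

\begin{example}\label{ex:fragment}
For $N\geq2$, we construct an ordered field with an $N_\leq$-henselian valuation that is $\emptyset$-$\Lor$-definable but not $\Lr$-definable.

Fix a prime $p>N$, let $M=\Q((G))$, and extend $u$ to the algebraic closure of $M$. For a field $K_0\subseteq F\subseteq M$ and $a\in F^\times$ with $u(a)\notin2G$, let $U_a(F)$ be the group of all $z\in F(\sqrt a)$ that have norm $1$ over $F$ and satisfy $u(z-1)>0$. The group $U_a(M)$ is $p$-divisible, by Hensel's Lemma and since $1$ is the only $p$-th root of unity in $M$. Consider the following two kinds of finite extensions $F'/F$ inside $M$:
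\begin{enumerate}[(a)]
\item $[F':F]\leq N$;
\item $F'=F(y_0,y_1)$, where $y=y_0+y_1\sqrt{t_q}\in U_{t_q}(M)$ and $y^p\in U_{t_q}(F)$ for some $q\in\Q$.
\end{enumerate}
Starting from $K_0$, we build a countable tower of such extensions whose union $K$ admits no proper extension of either kind. Then $u$ and all $v_r$ are $N_\leq$-henselian on $K$, and all $U_{t_q}(K)$ are $p$-divisible. We claim that
\[
P:=\{a\in K^\times\mid u(a)\notin2G\text{ and }U_a(K)\text{ is $p$-divisible}\}=\bigcup_{q\in\Q}t_q(K^\times)^2 .
\]

The inclusion $\supseteq$ is clear. Let $a\in K^\times$ lie outside the union, with $u(a)\notin2G$. Since $N\geq2$, after multiplying by a square we may assume that $a$ is a rational multiple of a non-empty product of distinct $t_q$. Then $K_0(\sqrt a)$ is a rational function field with $\sqrt a$ among its variables. So $z=(1+\sqrt a)/(1-\sqrt a)\in U_a(K_0)$ is not a $p$-th power in $K_0(\sqrt a)$.

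Suppose that in some step $F'/F$ of the tower, $z$ is a $p$-th power in $F'(\sqrt a)$ but not in $F(\sqrt a)$. As $p>N$, this step is of kind (b). The field $L=F(\sqrt a,\sqrt{t_q})$ has degree $4$ over $F$, and $F'(\sqrt a)\subseteq L(y)$ because $y^{-1}=y_0-y_1\sqrt{t_q}$. By Kummer theory, $z(y^p)^i$ is a $p$-th power in $L(\zeta_p)$ for some $i\in\Z$, and hence in $L$. Its norm to $F(\sqrt a)$ is $z^2$. So $z^2$, and therefore $z$, is a $p$-th power in $F(\sqrt a)$, a contradiction. Thus $a\notin P$, which proves the claim.

Now choose an irrational $r$ such that $v_r$ is not $\Lr$-definable in $K$, and order $K$ by $<_r$. A convex valuation whose residue field is dense in its real closure but not real closed is $\emptyset$-$\Lor$-definable \cite[Corollary~3.2]{djkk}. As $Ku=\Q$, this applies to $u$. Hence $P$ is $\emptyset$-$\Lor$-definable, and so is $v_r$, since
\[
G_r=\{g\in G\mid |g|<|u(a)|\text{ for all }a\in P\text{ with }a<_r0\}.
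\]
Indeed, every such $a$ has $u(a)\in e_q+2G$ for some $q>r$, so $u(a)\notin G_r$. Conversely, if $g\notin G_r$, then $|g|>e_q=u(t_q)$ for some $q>r$.\qed
\end{example}

\section{Stable Embeddedness}\label{sec:se}

Stable embeddedness of the residue field and the value group in the presence of one ordering is proved in \cite[Theorem~4.2]{djkk}. We need a version that controls parameters and allows valuations independent of the henselian one. Such valuations are not covered by Fact~\ref{fact:pas}, and we handle them by approximation on curves. For algebraically closed and real closed fields, approximation results of this kind are proved by Johnson \cite[Section~4]{johnson1}. The idea of counting zeros of a function supplied by the Riemann--Roch Theorem is taken from there.

We write $C^\sm$ for the smooth locus of a curve $C$.

\begin{lemma}\label{lem:approx}
Let $K$ be a field of characteristic $0$ with a non-trivial henselian valuation $w_0$. Let $\Omega\supseteq K$ be algebraically closed, with non-trivial valuations $w_1,\ldots,w_r$ for each of which $K$ is dense in $\Omega$. Suppose that $w_0,\ldots,w_r$ are pairwise independent on $K$. Let $C\subseteq\mathbb{A}^n$ be a geometrically irreducible curve over $K$. If $U_0\subseteq C^\sm(K)$ and $U_1,\ldots,U_r\subseteq C^\sm(\Omega)$ are non-empty and each $U_j$ is $w_j$-open, then $U_0\cap\ldots\cap U_r\neq\emptyset$.
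\end{lemma}

\begin{proof}
Put $\Omega_0=K$ and $\Omega_j=\Omega$ for $j\geq1$. Each $(\Omega_j,w_j)$ is henselian, so it satisfies the Implicit Function Theorem for polynomial equations \cite[Theorem~7.4]{pz}. In particular, each $U_j$ is infinite.

Let $g$ be the genus of the smooth projective model of $C$. On this model choose an effective $K$-rational divisor $D$ of degree $d>2g(r+1)$ supported outside $C^\sm$, for instance a multiple of the pole divisor of a non-constant coordinate. Let $h_1,\ldots,h_l$ be a $K$-basis of the Riemann--Roch space $L(D)$, so $l\geq d-g+1$. Any non-trivial $\Omega$-linear combination of the $h_i$ is regular on $C^\sm$ and has at most $d$ zeros there, counted with multiplicity.

For each $j$, pick $d-g$ distinct points of $U_j$ and a non-zero $\ul\lambda_j\in\Omega_j^l$ such that $\sum_i\lambda_{j,i}h_i$ vanishes at these points. At most $g$ of them are multiple zeros, so at least $d-2g$ are simple. By the Implicit Function Theorem, simple zeros persist and move continuously when the coefficients are perturbed. Hence $\sum_i\lambda_ih_i$ has at least $d-2g$ distinct zeros in $U_j$ whenever $\ul\lambda\in\Omega_j^l$ is sufficiently $w_j$-close to $\ul\lambda_j$.

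By density and Weak Approximation, some non-zero $\ul\lambda\in K^l$ has this property for all $j$ simultaneously. Then $\sum_i\lambda_ih_i$ has at least $d-2g>2gr$ zeros in $U_0$, and for each $j\geq1$ at most $2g$ of its zeros in $C^\sm(\Omega)$ lie outside $U_j$. So one of its zeros lies in every $U_j$.
\end{proof}

\begin{theorem}\label{thm:se}
Let $\NN_0=(K,\bk,\bG;\ac,u)$ be as in Fact~\ref{fact:pas}, in a countable language and with $u$ non-trivial. Let $\NN$ be its expansion by finitely many non-trivial valuations on $K$, each independent of $u$. Let $E$ be a countable subfield that is relatively algebraically closed in $K$.
\begin{enumerate}[(i)]
\item Every subset of $Ku$ that is $E$-definable in $\NN$ is $\ac(E)$-definable in $\bk$.
\item Every subset of $uK$ that is $E$-definable in $\NN$ is $u(E^\times)$-definable in $\bG$.
\end{enumerate}
\end{theorem}

\begin{proof}
We are free to add further valuations independent of $u$, and to pass to elementary extensions while keeping $E$.

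\textbf{Step 1:} \emph{Preparation.} Divide the added valuations into dependence classes $\WW_1,\ldots,\WW_r$. As in \cite{johnson2}, we treat each class as one valuation with extra structure on its residue field. After passing to an $\aleph_1$-saturated extension, the members of $\WW_j$ have a non-trivial common coarsening $w_j$ of residue characteristic $0$. Indeed, if the ring $\OO$ of their finest common coarsening has residue characteristic $p>0$, then $\OO[1/p]\neq K$ by saturation. Add $w_j$ to $\WW_j$ and put $w_0=u$. Then $w_0,\ldots,w_r$ are pairwise independent.

Let $\Omega$ be the algebraic closure of $K$. For $j\geq1$, extend $w_j$ to $\Omega$, and extend the other members of $\WW_j$ to refinements of this extension. Let $\NN_j$ be the field $\Omega$ with these valuations.

The field $K$ is $w_j$-dense in $\Omega$. To see this, let $\alpha\in\Omega$ have degree $d$ over $K$. Choose a monic $h\in K[X]$ of degree $d$ that is $w_j$-close to the minimal polynomial of $\alpha$ and $u$-close to $(X-1)\cdots(X-d)$. By Hensel's Lemma, its roots $\beta_1,\ldots,\beta_d$ lie in $K$. We can make $w_j(h(\alpha))=\sum_iw_j(\alpha-\beta_i)$ arbitrarily large, and hence also $\max_i w_j(\alpha-\beta_i)$.

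Now regard $\NN,\NN_1,\ldots,\NN_r$ and the inclusion $K\subseteq\Omega$ as one structure, and replace it by an $\aleph_1$-saturated elementary extension. Then $\Omega$ need no longer be algebraic over $K$, but the hypotheses of Lemma~\ref{lem:approx} on $K$, $\Omega$ and the $w_j$ still hold.

\textbf{Step 2:} \emph{Generic points are interior.} Let $F\subseteq K$ be a subfield, let $\ul a\in K^n$, and let $C$ be the locus of $\ul a$ over $F$. Let $0\leq j\leq r$, and let $\rho(\ul x)$ be a formula over $F$ that is true of $\ul a$ in $\NN_j$. For $j=0$ we also allow parameters from $\bk$ and $\bG$. We claim that $\rho$ holds on a $w_j$-neighbourhood of $\ul a$ in $C(K)$ if $j=0$, and in $C(\Omega)$ if $j\geq1$.

Fact~\ref{fact:pas} applies to $\NN_0$. It also applies to $(\Omega,w_j)$ for $j\geq1$: there is an angular component map by Fact~\ref{fact:split}, since the unit group is divisible, and the members of $\WW_j$ are definable from the valuations they induce on $\Omega w_j$. So the truth of $\rho(\ul x)$ depends only on the values and angular components of finitely many polynomials over $F$ at $\ul x$. Each of these polynomials either vanishes on $C$ or is non-zero at $\ul a$. In the latter case its value and angular component are constant near $\ul a$. This proves the claim.

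\textbf{Step 3:} \emph{Back and forth.} Let $\xi,\xi'$ be elements of $\bk$, or of $\bG$, with the same type over $E$ in $\NN_0$. Let $\FF$ be the set of all $E$-isomorphisms $f\colon F\to F'$ between countable relatively algebraically closed subfields of $K$ containing $E$ such that
\begin{equation}\label{eq:elementary}
f\cup\{(\xi,\xi')\}\text{ is elementary in }\NN_0,\text{ and }f\text{ is elementary in }\NN_1,\ldots,\NN_r.
\end{equation}
Then $\mathrm{id}_E\in\FF$. Let $f\in\FF$ and $t\in K\setminus F$, and let $F_1$ be the relative algebraic closure of $F(t)$ in $K$. We extend $f$ to a map $f_1\colon F_1\to K$ satisfying \eqref{eq:elementary}.

By saturation it suffices to prove the following. Let $\ul a$ be a finite tuple from $F_1$ containing $t$. For $0\leq j\leq r$, let $\rho_j(\ul x)$ be a formula over $F$ (and $\xi$, if $j=0$) that is true of $\ul a$ in $\NN_j$. Let $\rho_j'$ result from applying $f\cup\{(\xi,\xi')\}$ to its parameters. Then some tuple from $K$ satisfies all $\rho'_j$.

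Since $F$ is relatively algebraically closed in $K$ and of characteristic $0$, the extension $F(\ul a)/F$ is regular of transcendence degree $1$. So the locus $C$ of $\ul a$ over $F$ is a geometrically irreducible curve, and $\ul a\in C^\sm$. By Step~2, the formula $\rho_j$ holds on a non-empty $w_j$-open subset of $C^\sm$. This is a first-order statement in $\NN_j$ over $F$ (and $\xi$). Thus $\rho_j'$ holds on a non-empty $w_j$-open subset of the smooth locus of the curve obtained from $C$ by applying $f$. Lemma~\ref{lem:approx} now gives the required tuple.

The map $f_1$ is elementary in the field $K$, so it preserves the number of roots in $K$ of each polynomial over $F_1$. Hence its image is relatively algebraically closed in $K$, and $f_1\in\FF$. By symmetry, $\FF$ has the back-and-forth property.

The members of $\FF$ respect all added valuations and, together with $\xi\mapsto\xi'$, all formulas of $\NN_0$. Quantifiers over $\bk$ and $\bG$ can be replaced by quantifiers over $K$, as $\ac$ and $u$ are surjective. Therefore $\xi$ and $\xi'$ have the same type over $E$ in $\NN$. By saturation and compactness, every subset of $Ku$ or $uK$ that is $E$-definable in $\NN$ is $E$-definable in $\NN_0$. Both assertions now follow from Fact~\ref{fact:pas}.
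\end{proof}

\section{Automorphisms}\label{sec:aut}

Suppose that a field automorphism moves a henselian valuation definable in an enrichment. Its powers then produce many enrichments of the same field, each defining a different valuation. We first give a bound on the number of valuations that can arise in this way.

Let $u_0\sqsubset u_1\sqsubset\ldots\sqsubset u_k$ be henselian valuations of residue characteristic $0$ on a field $K$, where $k\geq1$ and $u_k$ is trivial. An enrichment $(K,T,\WW)$ is \emph{adapted} to this chain if:
\begin{itemize}
\item[(A1)] $\OO_{u_0}^\times T=\OO_{u_1}^\times T$;
\item[(A2)] every $w\in\WW$ satisfies $w\sqsupseteq u_1$ or $w\vee u_0\in\{u_0,\ldots,u_k\}$.
\end{itemize}
Both conditions are first-order.

\begin{lemma}\label{lem:count}
Fix such a chain and a countable set $A\subseteq K$. Let $V$ be the set of all valuations $v$ with $u_0\sqsubseteq v\sqsubseteq u_1$ that are $A$-definable in some adapted enrichment $\KK$ for which $(\KK,u_0,\ldots,u_k)$ is $\aleph_1$-saturated. Then $V$ is countable.
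\end{lemma}

\begin{proof}
Put $u=u_{k-1}$, and let $E$ be the relative algebraic closure of $\Q(A)$ in $K$. We first bring an adapted enrichment $\KK=(K,T,\WW)$ into the form required by Theorem~\ref{thm:se}, given a section $s\colon uK\to K^\times$ with associated angular component map $\ac$.

The group $1+\MM_u$ is divisible by Hensel's Lemma, so it lies in $T$. Let $\ol T$ be the image of $T\cap\OO_u^\times$ in $Ku$. Then $\OO_u^\times/(T\cap\OO_u^\times)\cong(Ku)^\times/\ol T$. Hence for $x\in K^\times$ the coset $xT$ is determined by the cosets $\ac(x)\ol T$ and $s(u(x))T$. By (A2), every $w\in\WW$ is comparable with $u$ or independent of it. Let
\[
\bk=\big(Ku,\ol T,\{\ol w\mid w\in\WW,\ w\sqsubseteq u\}\big).
\]
Let $\bG$ be the expansion of $uK$ by the preimages under $s$ of the cosets of $T$, and by the groups $u(\OO_w^\times)$ for $w\in\WW$ with $w\sqsupseteq u$. Let $\NN$ be the expansion of $(K,\bk,\bG;\ac,u)$ by the remaining members of $\WW$. Then all predicates of $\KK$ are $\emptyset$-definable in $\NN$, and Theorem~\ref{thm:se} applies to $\NN$. We proceed by induction on $k$.

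\textbf{Case 1:} \emph{$k=1$.} Let $v\in V$, witnessed by $\KK$. By (A1) we have $\OO_u^\times T=K^\times$, so $u\colon T\to uK$ is surjective. Its kernel is $\aleph_1$-saturated, so by Fact~\ref{fact:split} we can choose $s$ with values in $T$. By (A2), any $w\in\WW$ with $w\sqsupseteq u$ is equal to $u$ or trivial. Thus each extra predicate of $\bG$ is $\emptyset$, $\{0\}$ or $uK$. By Theorem~\ref{thm:se}~(ii), the group $u(\OO_v^\times)$ is $\Log$-definable over $u(E^\times)$. This countable parameter set depends neither on $\KK$ nor on $s$. Hence $V$ is countable.

\textbf{Case 2:} \emph{$k>1$.} We may assume $V\neq\emptyset$. Then $(K,u)$ is $\aleph_1$-saturated, and we fix one section $s$ for all enrichments. Let $v\in V$, witnessed by $\KK$. By Theorem~\ref{thm:se}~(i), the valuation $\ol v$ on $Ku$ is $\ac(E)$-definable in $\bk$.

The enrichment $\bk$ is adapted to $\ol{u_0}\sqsubset\ldots\sqsubset\ol{u_{k-1}}$. Indeed, (A1) follows by taking residues in $\OO_{u_1}^\times=\OO_{u_0}^\times(T\cap\OO_{u_1}^\times)$, and (A2) is inherited because $w\sqsubseteq u$ implies $w\vee u_0\sqsubseteq u$. Moreover, $(\bk,\ol{u_0},\ldots,\ol{u_{k-1}})$ is interpretable in $(\KK,u_0,\ldots,u_k)$ and so is $\aleph_1$-saturated. The inductive hypothesis, applied to the fixed countable set $\ac(E)$, leaves only countably many possibilities for $\ol v$, and $\ol v$ determines $v$.
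\end{proof}

\begin{proposition}\label{prop:rigid}
Let $\KK=(K,T,\WW)$ be an enrichment of a formally real field, and let $v$ be a henselian valuation that is $A$-definable in $\KK$. Let $\sigma$ be an automorphism of the field $K$ fixing $A$ pointwise. Suppose that the group $\OO_{\sigma^nv}^\times T$ does not depend on $n\in\Z$, and that every $w\in\WW$ satisfies one of the following:
\begin{enumerate}[(a)]
\item $w\sqsubseteq\sigma^nv$ for all $n\in\Z$;
\item $w\sqsupseteq\sigma^nv$ for all $n\in\Z$;
\item there is a valuation $c_w$ with $\sigma c_w=c_w$ and $w\vee\sigma^nv=c_w$ for all $n\in\Z$.
\end{enumerate}
Then $\sigma v=v$.
\end{proposition}

\begin{proof}
Assume $\sigma v\neq v$. Both valuations are henselian and hence comparable. Replacing $\sigma$ by its inverse if necessary, we have $\sigma^nv\sqsubset\sigma^{n+1}v$ for all $n$. Let $\varphi(x,\ul a)$ define $v$ in $\KK$, where $\ul a$ is a finite tuple from $A$. Then $\varphi(x,\ul a)$ defines $\sigma^nv$ in the enrichment $\sigma^n\KK$ obtained by transporting all predicates along $\sigma^n$.

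Let $u_2\sqsubset\ldots\sqsubset u_k$ list the trivial valuation and the valuations $c_w$ from (c). These are fixed by $\sigma$ and strictly coarsen every $\sigma^nv$. By hypothesis, $\KK$ is adapted to the chain
\[
\sigma^iv\sqsubset\sigma^jv\sqsubset u_2\sqsubset\ldots\sqsubset u_k
\]
for all integers $i<j$. Since $\sigma$ permutes these chains, every $\sigma^n\KK$ is adapted to all of them.

Fix a non-principal ultrafilter $\mathcal U$ on $\N=\{1,2,\ldots\}$. For each real $\lambda\in[0,1]$, consider the ultraproduct
\[
\prod_{N\in\N}\big(\sigma^{\lfloor\lambda N\rfloor}\KK,\ v,\ \sigma^Nv,\ u_2,\ldots,u_k\big)\big/\,\mathcal U.
\]
It is $\aleph_1$-saturated. It consists of a field $K^*$ and a chain $u_0^*\sqsubset\ldots\sqsubset u_k^*$, neither of which depends on $\lambda$, together with an adapted enrichment $\KK_\lambda$. In $\KK_\lambda$, the formula $\varphi(x,\ul a)$ defines the ultraproduct of the valuations $\sigma^{\lfloor\lambda N\rfloor}v$, which lies between $u_0^*$ and $u_1^*$. If $\lambda<\mu$, then $\lfloor\lambda N\rfloor<\lfloor\mu N\rfloor$ for all large $N$. So these uncountably many valuations are pairwise distinct, contradicting Lemma~\ref{lem:count}.
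\end{proof}

\section{Henselian Valuations}\label{sec:henselian}

We now show that an enrichment contributes to the definition of henselian valuations only through its critical valuations.

\begin{theorem}\label{thm:main}
Let $\KK=(K,T,\WW)$ be an enrichment of an ordered field $(K,<)$, with critical valuations $c_1,\ldots,c_e$. Let $A\subseteq K$ and let $v$ be a henselian valuation on $K$.
\begin{enumerate}[(i)]
\item $v$ is $A$-definable in $\KK$ if and only if it is $A$-definable in $(K,c_1,\ldots,c_e)$.
\item If $v$ is $A$-definable in $\KK$ and not critical, then it is $(A\cup\{b,b'\})$-$\Lr$-definable for some $b,b'\in K$.
\end{enumerate}
In particular, $v$ is definable in $\KK$ if and only if it is $\Lr$-definable or critical.
\end{theorem}

\begin{proof}
The $c_i$ are $\emptyset$-definable in $\KK$ by Proposition~\ref{prop:critical}~(ii). This gives one direction of (i), and it shows that the last assertion follows from (ii). So we may assume that $v$ is $A$-definable in $\KK$, non-trivial and not critical.

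(i) We apply Fact~\ref{fact:sven}, where $\LL$ consists of $\Lr$, constants for $A$ and predicates for the $c_i$. By Proposition~\ref{prop:critical}~(ii), all our hypotheses are preserved in elementary extensions. It therefore suffices to show that $\sigma v=v$ for every field automorphism $\sigma$ of $K$ that fixes $A$ pointwise and fixes each $c_i$. We check the hypotheses of Proposition~\ref{prop:rigid}.

All $\sigma^nv$ are henselian, and hence convex for $<$, although $\sigma$ need not preserve $<$. Let $c$ be critical or trivial. Then $c$ is comparable with $v$, distinct from $v$ and fixed by $\sigma$. Thus
\begin{equation}\label{eq:side}
c\sqsubset\sigma^nv\text{ for all }n\in\Z,\quad\text{or}\quad c\sqsupset\sigma^nv\text{ for all }n\in\Z.
\end{equation}
By \eqref{eq:side} and Proposition~\ref{prop:critical}~(iii), the group $\OO_{\sigma^nv}^\times T$ does not depend on $n$.

Let $w\in\WW$. The convex valuation $\widehat w$ is comparable with every $\sigma^nv$. If $\widehat w\sqsubseteq\sigma^nv$ for all $n$, then $w$ satisfies (a). Otherwise $\widehat w$ strictly coarsens some $\sigma^nv$. It is then henselian, hence critical or trivial. So it is fixed by $\sigma$, and by \eqref{eq:side} it coarsens every $\sigma^nv$. This gives $w\vee\sigma^nv\sqsubseteq\widehat w$. On the other hand, $w\vee\sigma^nv$ is henselian and therefore a convex coarsening of $w$. So $w\vee\sigma^nv=\widehat w$ for all $n$, and $w$ satisfies (c). Proposition~\ref{prop:rigid} yields $\sigma v=v$.

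(ii) By (i), $v$ is $A$-definable in the enrichment $\KK'=(K,K^\times,\{c_1,\ldots,c_e\})$ of the field $K$. The $c_i$ form a finite chain that does not contain $v$. So we can choose $b\in\OO_v$ outside every $\OO_{c_i}$ with $c_i\sqsubset v$, and $b'\in K\setminus\OO_v$ inside every $\OO_{c_i}$ with $c_i\sqsupset v$. These properties are preserved in elementary extensions of $\KK'$. By Fact~\ref{fact:sven}, it thus suffices to show that $\sigma v=v$ for every field automorphism $\sigma$ fixing $A\cup\{b,b'\}$ pointwise.

Each ring $\OO_{\sigma^nv}$ contains $b$, omits $b'$ and is comparable with every $\OO_{c_i}$. Hence $c_i$ satisfies (a) if $c_i\sqsubset v$, and (b) if $c_i\sqsupset v$. The condition on the subgroup holds trivially for $\KK'$. So Proposition~\ref{prop:rigid} gives $\sigma v=v$.
\end{proof}

For the enrichment \eqref{eq:orderings}, the index of $T$ in the positive cone of $<_1$ divides $2^{n-1}$. Thus $e\leq n-1+m$ by Proposition~\ref{prop:critical}~(i), and the Main Theorem follows. Example~\ref{ex:sharp} shows that this bound is optimal for all $n$ and $m$. Since a formula mentions only finitely many symbols, Theorem~\ref{thm:main} also covers expansions of $(K,<)$ by infinite families of orderings, subgroups of finite index and valuations: a definable henselian valuation is $\Lr$-definable or critical for the enrichment given by a finite subfamily.

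\begin{remark}
Additional parameters cannot be avoided in Theorem~\ref{thm:main}~(ii). Take the field $K$ of Example~\ref{ex:sharp} with the orderings $<$ and $<_0$. Its only critical valuation is $v_0$. The value group $H=G/G_0$ has least positive element $e_0$, and its convex subgroup $\Z e_0$ is the set of all $h$ with $[0,|h|]\subseteq2H\cup(e_0+2H)$. The corresponding coarsening of $v_0$ is therefore $\emptyset$-definable in $(K,<,<_0)$ and not critical. It is not $\emptyset$-$\Lr$-definable, since the automorphism induced by $e_q\mapsto e_{q+1}$ moves it.
\end{remark}

When there are no critical valuations, no parameters are lost.

\begin{corollary}\label{cor:one}
Let $(K,<)$ be an ordered field, let $A\subseteq K$ and let $v$ be a henselian valuation on $K$. If $v$ is $A$-$\Lor$-definable, then it is $A$-$\Lr$-definable. The conclusion remains true if the definition of $v$ also uses valuations $w$ for which $\widehat w$ is trivial or not henselian.
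\end{corollary}

\begin{proof}
Take $T=K^{>0}$ and let $\WW$ be the set of valuations used. As $-1$ is a unit of every valuation, no non-trivial valuation satisfies (C1). By assumption, no non-trivial henselian valuation satisfies (C2). Apply Theorem~\ref{thm:main}~(i).
\end{proof}

This translation from $\Lor$ to $\Lr$ is uniform across all ordered fields.

\begin{corollary}
For every $\Lor$-formula $\varphi(x,\ul y)$ there are $N\in\N$ and $\Lr$-formulas $\psi_1(x,\ul y),\ldots,\psi_N(x,\ul y)$ with the following property. If $(K,<)$ is an ordered field and $\varphi(x,\ul a)$ defines an $N_\leq$-henselian valuation ring in $K$, then one of the formulas $\psi_i(x,\ul a)$ defines the same ring.
\end{corollary}

\begin{proof}
Consider the theory of ordered fields with constants $\ul a$ which states that $\varphi(x,\ul a)$ defines an $N_\leq$-henselian valuation ring for every $N$, and that no $\Lr$-formula $\psi(x,\ul a)$ defines this ring. It is inconsistent by Corollary~\ref{cor:one}, and the claim follows by compactness.
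\end{proof}

By Example~\ref{ex:fragment}, the required degree of henselianity cannot be bounded independently of $\varphi$.

\end{document}
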